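# The Complexity of Certified Computation of Morse–Smale Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chattopadhyay, Vegter and Yap gave a certified algorithm for the Morse–Smale complex of a smooth function of two variables. We study the cost of certified computation in every fixed dimension. We give an algorithm that certifies the Morse–Smale condition, finds all pairs of critical points joined by a gradient orbit, and counts the isolated connecting orbits exactly, with their signs. Its running time is polynomial in the condition number κ, the inverse distance to a function that is not Morse–Smale. The orbits cannot be listed in this time: a polynomial on $\mathbb R^3$ with five critical points can have $2^N$ of them while its degree and κ are polynomial in $N$. Nor can κ be replaced by log κ, unless P = NP. Detecting a saddle connection of a polynomial is NP-hard in dimension three. In dimension four, deciding the Morse–Smale condition is coNP-hard and computing the Morse boundary operator is #P-hard.

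**Keywords.** Morse–Smale complex, certified computation, condition number, saddle connection.

## 1 Introduction

The Morse–Smale complex groups the gradient orbits of a function by their origin and destination. Its vertices are the critical points, and its edges are the orbits joining critical points of consecutive indices. In the plane every edge is a separatrix of a saddle, so the edges can be traced one at a time, as in [1]. From dimension three on, an edge between two saddles is an intersection of two invariant manifolds, and local information does not tell us how many such edges there are.

### 1.1 Problem statement

Fix $n\ge2$, and let $B_r\subset\mathbb R^n$ be the closed ball of radius $r$ about the origin. A smooth function $h$ on $B_2$ is *admissible* if $\langle\nabla h(y),y\rangle>0$ for $1\le|y|\le2$. It is *normalized* if its derivatives of orders $0,\dots,6$ have norm at most 1.

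A *connection* from a critical point $p$ to a critical point $q$ is a nonconstant orbit of the Euclidean gradient in $W^u(p)\cap W^s(q)$. The function is *Morse–Smale* if its critical points are nondegenerate and all these intersections are transversal.

The *condition number* $\kappa(h)$ is the infimum of the numbers $K\ge2$ such that every smooth function within $C^2$-distance $1/K$ of $h$ is admissible and Morse–Smale. It is finite exactly when $h$ has these two properties. We ask how the cost of certifying transversality, and of finding the connections, depends on κ.

### 1.2 Our contribution

**Theorem 1.** *For each fixed $n$ there is an algorithm that, given a normalized admissible function $h$, halts if and only if $h$ is Morse–Smale. In that case it uses $\kappa(h)^{O(1)}$ bit operations and returns:*

1. *an isolating box and the index of every critical point;*
2. *all pairs $(p,q)$ for which there is a connection from $p$ to $q$;*
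3. *the exact numbers of positive and of negative connections from $p$ to $q$, whenever $\operatorname{ind}q=\operatorname{ind}p+1$.*

The algorithm is not given κ. Its output includes the one-skeleton of the complex, as a graph with edge multiplicities, and the integral Morse boundary operator.

The polynomials in the next two theorems have rational coefficients and are written densely. They are normalized, and their gradients point outward everywhere outside $B_1$. Each has exactly five critical points, all nondegenerate.

**Theorem 2.** *For every $N\ge2$ there is a Morse–Smale polynomial on $\mathbb R^3$, of degree $O(N\log^3N)$ and with $\kappa=N^{O(1)}$, whose two saddles are joined by at least $2^N$ connections.*

So the edges obey no polynomial bound of Bézout type, and the counts of Theorem 1 must be obtained without enumeration.

**Theorem 3.** *From a 3-CNF formula with ν satisfying assignments one can construct, in polynomial time:*

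* (a) *a Morse–Smale polynomial on $\mathbb R^3$ whose two saddles are joined by exactly $2\nu$ connections;*
* (b) *a polynomial on $\mathbb R^4$ that is Morse–Smale if and only if $\nu=0$;*
* (c) *a Morse–Smale polynomial on $\mathbb R^4$ for which a specified entry of the Morse boundary operator is $\pm\nu$.*

*In (a) and (c), $\log\kappa$ is polynomial in the size of the formula.*

Thus for $n=3$ the running time in Theorem 1 cannot be made polynomial in the input size and log κ, unless P = NP. The hardness results extend to higher dimensions by adding squares of new variables.

Detection of saddle connections is posed as an open problem in [1]. Theorem 3 gives lower bounds for it from dimension three on. We do not settle whether it is decidable for polynomials that are not Morse–Smale.

### 1.3 Overview

Section 2 collects local estimates. Section 3 reduces the Morse–Smale condition to reachability in a graph of polynomial size. Section 4 stores an exponentially large triangulated unstable sphere in compressed form, and counts its intersections with a stable sphere. Section 5 builds polynomials whose gradient flows carry out prescribed maps, and Section 6 uses them for Theorems 2 and 3.

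### 1.4 Related work

The algorithm of [1] is planar and comes without a complexity bound. Its termination proof uses a grid width that is exponentially small in a derivative bound. Graça and Zhong [2] prove computability of basins for structurally stable planar fields.

Piecewise linear and discrete complexes [3, 4] can be computed in higher dimensions, and discrete saddle connections can be counted by matrix operations [5]. These counts need not agree with those of the smooth flow. Computational Conley theory [6] gives rigorous homological information, but does not see connections whose signs cancel, as they do in Theorem 3(a).

We use several known ideas. Testing stability on a graph that approximates the dual differential goes back to Osipenko [7], building on Mañé [8]. Lemma 3.2 is a quantitative gradient analogue of Franks' lemma [9]. Exact counting at a cost governed by a condition number follows [10], and compression of exponentially long curves appears in [11]. The lower bounds use Smale's horseshoe, Moore's encoding of symbols by planar maps [12], and Milnor's insertion of a pair of critical points [13].

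## 2 Preliminaries

### 2.1 Mathematical background

Write $X=\nabla h$, let $f$ be its time-one map, and let $d(y)$ be the distance from $y$ to the critical set. All critical points and connections lie in the interior of $B_1$. At a critical point $p$, let $E^s_p$ and $E^u_p$ be the negative and positive spaces of the Hessian, with orthogonal projections $\pi^s_p$ and $\pi^u_p$. Thus $\operatorname{ind}p=\dim E^s_p$.

Normal vectors of invariant manifolds are transported by the *adjoint equation* $\dot\xi=-D^2h\,\xi$, which preserves $\langle\xi,X\rangle$. A connection is non-transversal exactly when it carries a nonzero adjoint solution normal to both $W^u(p)$ and $W^s(q)$.

We use three classical facts [14]. The Morse–Smale condition is $C^2$-open. For a Morse–Smale function, the relation "there is a connection from $p$ to $q$" is transitive. This relation does not change along a path of admissible Morse–Smale functions.

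### 2.2 Computational model

We assume that $h$, $\nabla h$ and $D^2h$ can be evaluated at dyadic points, with guaranteed error ε, at cost polynomial in $1/\varepsilon$. For a polynomial, the cost includes a factor polynomial in its size.

The algorithm has an integer parameter $K$, larger than a constant depending on $n$. The constants $c,C>0$ and all implied exponents depend only on $n$. An object is *computable* if, for each fixed $a$, it can be approximated within $K^{-a}$ in time $K^{O(1)}$. By Euler's method, $f$ and $Df$ are computable on $B_1$.

The first test is
$$|X|+\sigma_{\min}(D^2h)\ge1/K\ \text{ on }B_2,\qquad \langle X(y),y\rangle\ge1/K\ \text{ for }1\le|y|\le2.\tag{1}$$
A grid search either proves (1) or finds a point where one of the left sides is below $2/K$. In the second case, subtracting a quadratic polynomial of size $C/K$ destroys nondegeneracy or admissibility. So the test succeeds when $K\ge C\kappa$.

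Assume (1). By the quantitative inverse function theorem, the critical points are at least $c/K$ apart, and
$$cK^{-1}\min(d(y),K^{-1})\le|X(y)|\le d(y).$$
So a grid search computes the critical points, their indices and the projections $\pi^s_p,\pi^u_p$.

**Lemma 2.1.** *A neighborhood $W^s_{\rm loc}(p)$ of $p$ in $W^s(p)$ is a graph $\{p+v+\phi(v):v\in E^s_p,\ |v|\le K^{-2}\}$, where φ takes values in $E^u_p$ and*
$$|\phi(v)|\le CK|v|^2,\qquad|D\phi(v)|\le CK|v|,\qquad|D^2\phi|\le CK.$$
*The maps φ and $D\phi$ are computable. On the graph, $h$ has Hessian at most $-1/(2K)$ as a function of $v$. The corresponding statements hold for $W^u(p)$.*

*Proof.* Put $H=D^2h(p)$ and $R(x)=X(p+x)-Hx$. Then $\phi(v)=\pi^u_px(0)$, where $x$ solves the Lyapunov–Perron equation
$$x(t)=e^{tH}v+\int_0^te^{(t-s)H}\pi^s_pR(x(s))\,ds-\int_t^\infty e^{(t-s)H}\pi^u_pR(x(s))\,ds.$$
The integral operator has norm at most $2K$, and $|DR(x)|\le|x|$. So the right side contracts by $1/2$ on the ball $\sup|x|\le1/(4K)$. The equation and its first two derivatives in $v$ give the bounds.

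To compute φ and $D\phi$, truncate at time $K^2$ and perform $O(\log K)$ iterations with Riemann sums. Finally, the bounds show that the Hessian on the graph is $H|_{E^s_p}+O(K^{-2})$. ∎

## 3 Certifying the Morse–Smale condition

### 3.1 Chains

Put $\rho=K^{-7}$. A point $y$ is a *δ-exit* of $p$ if
$$\rho/4\le|y-p|\le4\rho,\qquad|\pi^s_p(y-p)|\le\delta|X(y)|.$$
A pair $(y,\xi)$ with $|\xi|=1$ is a δ-exit if, in addition, $|\pi^u_p\xi|\le\delta$. We define *δ-entrances* by exchanging $s$ and $u$.

A *δ-chain* from $p$ to $q$ is a sequence $y_0,\dots,y_m$ in $B_1$, from a δ-exit of $p$ to a δ-entrance of $q$, such that
$$|y_{t+1}-f(y_t)|\le\delta|X(y_t)|,\qquad d(y_t)\ge e^{-K^2}.$$
It is *tangent* if there are unit vectors $\xi_t$ such that $(y_0,\xi_0)$ is a δ-exit, $(y_m,\xi_m)$ is a δ-entrance, and
$$|\langle\xi_t,X(y_t)\rangle|\le\delta|X(y_t)|,\qquad\Big|\xi_{t+1}-\frac{Df(y_t)^{-T}\xi_t}{|Df(y_t)^{-T}\xi_t|}\Big|\le\delta.$$
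A *relaxed* chain satisfies the inequalities in these definitions up to a factor of two.

**Lemma 3.1.** *For $\delta\ge K^{-5}$, in time $K^{O(1)}$ one can either exclude δ-chains from $p$ to $q$ or prove that a relaxed one exists. The same holds for tangent chains.*

*Proof.* Take a net of spacing $K^{-a}d(y)$ in the allowed region, and a $K^{-a}$-net of unit vectors. Each critical point is surrounded by $O(K^2)$ dyadic scales, so the nets have polynomial size. Since $|X|\ge cK^{-2}d$, for large $a$ rounding a chain to the nets uses only a small part of the factor of two.

The inequalities can be evaluated to the required accuracy. Where $d(y)\ge K^{-a}$ this is immediate. Nearer to a critical point $o$ with Hessian $H$, store $v=y-o$ in floating point form, and use
$$X=Hv+O(|v|^2),\qquad f=o+e^Hv+O(|v|^2),\qquad Df=e^H+O(|v|).$$
What remains is reachability in a directed graph. ∎

### 3.2 Closing a chain

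The cost of turning a chain into an orbit does not depend on its length.

**Lemma 3.2.** *Let $K^{-5}\le\delta\le c$. Given a relaxed δ-chain from $p$ to $q$, there is a smooth $g$ with $\|g\|_{C^2}\le C\delta$ and $|\nabla g|\le C\delta|X|$ such that $h+g$ has a connection from $p$ to $q$. If the chain is tangent, the connection can be made non-transversal.*

*Proof.* We first remove one jump. Suppose that two orbits pass within $C\delta|X(y)|$ of a point $y$. Suppose they carry adjoint solutions orthogonal to $X$, whose values there are unit vectors within $C\delta$ of each other.

Rescale the ball of radius $c_1|X(y)|$ about $y$ to the unit ball, where $c_1$ is a small constant. Rescale $h-h(y)$ so that its gradient has length 1 at the center. Its derivatives of orders $2,\dots,6$ are then at most $c_1$.

Parametrize both orbits by height, and interpolate between them with a fixed cutoff on the heights $[-1/4,1/4]$. Call the resulting curve γ. Interpolate the adjoint solutions in the same way, and project orthogonally to γ to obtain ξ. Now parametrize γ so that $\dot\gamma$ is the orthogonal projection of $X(\gamma)$ on its tangent line. Put
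$$e=\dot\gamma-X(\gamma),\qquad\zeta=-\dot\xi-D^2h(\gamma)\xi.$$
These vanish outside the interpolation interval. Smooth dependence on initial conditions gives $\|e\|_{C^3}+\|\zeta\|_{C^2}\le C\delta$.

We have $e\perp\dot\gamma$, and differentiating $\langle\dot\gamma,\xi\rangle=0$ gives $\langle\dot e,\xi\rangle=\langle\dot\gamma,\zeta\rangle$. So there is a symmetric matrix $M(t)$ with
$$M\dot\gamma=\dot e,\qquad M\xi=\zeta.$$
Choose the one whose quadratic form vanishes on $\{\dot\gamma,\xi\}^\perp$. Then $\|M\|_{C^2}\le C\delta$. With $v=x-\gamma(t)$, set
$$Q_t(x)=\langle e(t),v\rangle+\tfrac12\langle M(t)v,v\rangle,\qquad\text{so that}\qquad\partial_tQ_t(x)=\tfrac12\langle\dot Mv,v\rangle.$$
Define $t(x)$ by $h(\gamma(t(x)))=h(x)$. Let $g(x)$ be $Q_{t(x)}(x)$ times a fixed cutoff in $v$, equal to 1 near $v=0$ and supported in $|v|\le1/4$.

The formula for $\partial_tQ_t$ shows that $g$ and $Q_t$ have the same 2-jet at $\gamma(t)$. Hence γ is an orbit of $\nabla(h+g)$, and ξ is an adjoint solution along it. In the original scale, $g$ satisfies the stated bounds.

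Now apply this at each $y_t$, after projecting $\xi_t$ to $X(y_t)^\perp$. At $y_0$, take the incoming orbit on $W^u_{\rm loc}(p)$, with a normal vector. At $y_m$, take the outgoing orbit on $W^s_{\rm loc}(q)$, with a normal vector. By Lemma 2.1 these two jumps have relative size at most $C\delta+CK^2\rho\le C\delta$. If the chain is not tangent, use any nearby pair of unit vectors orthogonal to $X$ at each jump.

We have $h(y_{t+1})-h(y_t)\ge c|X(y_t)|^2$ and $|X(y_{t+1})|\le3|X(y_t)|$. On the ball about $y_t$, the function $h$ varies by at most $Cc_1|X(y_t)|^2$. For small $c_1$ the balls therefore occupy disjoint ranges of height. The perturbations do not interfere, and their sum is the required $g$. ∎

Our second test applies Lemma 3.1 to all pairs of critical points, in order to prove:
$$\text{there is no tangent }(1/K)\text{-chain.}\tag{2}$$
By Lemma 3.2 it succeeds when $K\ge C\kappa$.

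### 3.3 Correctness of the test

An orbit may pass arbitrarily close to a critical point. The next lemma lets us cut it there.

**Lemma 3.3.** *Let $\rho\le\varepsilon\le CK^{-4}$. Let $y_i,\dots,y_j$ lie within $4\rho$ of a critical point $o$, with $|y_{t+1}-f(y_t)|\le\varepsilon\rho$.*

1. *If $|y_i-o|\ge\rho$ and $|y_j-o|\le\rho^2$, then $y_i$ is a $CK^2\varepsilon$-entrance of $o$. With the two ends exchanged, $y_j$ is a $CK^2\varepsilon$-exit.*
2. *Let unit vectors $\xi_t$ follow the normalized map $Df^{-T}$ with errors at most ε. For a large constant $C_1$, the cone $\{|\pi^u_o\xi|\le C_1K\varepsilon\}$ is forward invariant, and the cone $\{|\pi^s_o\xi|\le C_1K\varepsilon\}$ is backward invariant. If $j-i\ge K^2/2$, then $\xi_j$ lies in the first cone or $\xi_i$ lies in the second.*

*Proof.* The numbers $u_t=|\pi^u_o(y_t-o)|$ satisfy $u_t\le e^{-1/K}u_{t+1}+C\varepsilon\rho$. Hence $u_i\le CK\varepsilon\rho$, whereas $|X(y_i)|\ge c\rho/K$. Exits are treated in the same way.

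Before normalization, $\xi_{t+1}=e^{-H}\xi_t+O(\varepsilon)$, where $H=D^2h(o)$. The matrix $e^{-H}$ expands $E^s_o$ by at least $e^{1/K}$, and contracts $E^u_o$ by at least the same factor. This gives the invariance. Outside both cones, the ratio $|\pi^s_o\xi|/|\pi^u_o\xi|$ lies between $K^{-6}$ and $K^6$, and grows by at least $e^{1/K}$ per step. So only $O(K\log K)$ steps can be spent there. ∎

A *visit* of a sequence to $o$ is a maximal run of consecutive terms within ρ of $o$.

**Lemma 3.4.** *Assume (1) and (2). If $|\nabla g|\le K^{-4}|X|$ and $|D^2g|\le K^{-4}$, then $h+g$ is admissible and Morse–Smale. In particular, so is $h$.*

*Proof.* By (1), $h+g$ is admissible and has the same critical points as $h$, all nondegenerate. Suppose it has a non-transversal connection. Sample the connection and its normalized adjoint solution at integer times. The samples satisfy the step and orthogonality conditions of a tangent chain, with tolerance $CK^{-4}$.

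Call a visit *deep* if it comes within $e^{-K^2}$ of its critical point. Distances to that point change by a factor of at most 3 per step, so a deep visit lasts at least $K^2/2$ steps. By Lemma 3.3, each finite deep visit is preceded by a $CK^{-2}$-entrance pair or followed by a $CK^{-2}$-exit pair.

The first deep visit is infinite. As $t\to-\infty$, the vector $\xi_t$ approaches the negative space of the perturbed Hessian, which lies inside the forward invariant cone. So this visit is followed by an exit pair. Likewise, the last deep visit is preceded by an entrance pair.

Hence there are two consecutive deep visits such that the first is followed by an exit pair and the second is preceded by an entrance pair. The samples between them form a tangent $(1/K)$-chain, contrary to (2). ∎

**Corollary 3.5.** *Under (1) and (2), all pairs joined by a connection can be found in time $K^{O(1)}$.*

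*Proof.* Take $\delta=CK^{-5}$. For $p\ne q$, draw an arrow from $p$ to $q$ when Lemma 3.1 reports a relaxed δ-chain. We claim that the transitive closure of this graph is the connection relation.

Cut a sampled connection at the visits that come within $\rho^2$ of a critical point. By Lemma 3.3 with $\varepsilon=\rho$, the pieces are δ-chains. So each connection gives a path of arrows.

Conversely, an arrow gives a function $g$ as in Lemma 3.2. By Lemma 3.4, all the functions $h+\lambda g$ with $0\le\lambda\le1$ are Morse–Smale. So $h$ also has a connection from $p$ to $q$. Transitivity completes the proof. ∎

## 4 Counting the connections

Assume (1) and (2). Let $p$ be connected to $q$, with $\operatorname{ind}q=\operatorname{ind}p+1$, and put $k=\dim E^u_q=\dim E^u_p-1$. We fix orientations of these spaces.

### 4.1 Tracks and their signs

Choose dyadic levels $h_-,h_+$ such that $h_--h(p)$ and $h(q)-h_+$ lie in $[K^{-6},2K^{-6}]$. On the boundary of a local manifold of Lemma 2.1, $h$ differs from the critical value by at least $cK^{-5}$. Hence $h_-<h_+$, and $W^u(p)\cap\{h=h_-\}$ is a sphere in $W^u_{\rm loc}(p)$.

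This sphere has a radial parametrization $u:S^k\to\mathbb R^n$. Both $u$ and $Du$ are computable, and $\|u\|_{C^2}$ and $1/\sigma_{\min}(Du)$ are $K^{O(1)}$. Near $q$, the manifold $W^s_{\rm loc}(q)$ is the zero set of the submersion
$$G(y)=\pi^u_q(y-q)-\phi(\pi^s_q(y-q))\in E^u_q\cong\mathbb R^k.$$
Extend $G$ to $\mathbb R^n$ by a cutoff, leaving it unchanged within $\frac34K^{-2}$ of $q$.

Using fixed cutoffs, define a field $V=\theta X$ supported in $B_2$, with $0\le\theta|X|^2\le1$ and with $\theta|X|^2=1$ where $|X|\ge K^{-16}$ and $|y|\le3/2$. Its $C^2$ norm is $K^{O(1)}$. Choose $T=K^{O(1)}$ so that the time-$(h_+-h_-)/T$ map $F$ of $V$, and its inverse, are 2-Lipschitz.

A *track* consists of $s\in S^k$ and points $y_0,\dots,y_T$ with
$$|y_0-u(s)|\le\eta,\qquad|y_{t+1}-F(y_t)|\le\eta,\qquad\operatorname{dist}(y_T,W^s_{\rm loc}(q))\le\eta.$$
Here $\eta=K^{-a}$, where $a$ is chosen large after all the preceding exponents.

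**Lemma 4.1.** *On a track we have $|X|\ge cK^{-15}$ and $|y_T-q|\le CK^{-5/2}$. Connections from $p$ to $q$ correspond bijectively to tracks without errors.*

*Proof.* Join the backward orbit of $u(s)$, the orbit segments from $y_t$ to $F(y_t)$, and the forward orbit of a point of $W^s_{\rm loc}(q)$ nearest to $y_T$. This path solves $\dot y=X(y)$, apart from $T+2$ jumps of size at most η. It stays in $B_1$, because $X$ points outward for $|y|\ge1-c/K$. Sampling it at integer times gives step errors at most $CT\eta$.

Suppose a sample comes within $\rho^2$ of a third critical point. Cut the sequence at all visits that come that close to a critical point. The index cannot increase strictly at every change of critical point. So Lemma 3.3 gives a $CK^{-5}$-chain $x_0,\dots,x_m$ from some $p'$ to some $q'$ with $\operatorname{ind}q'\le\operatorname{ind}p'$.

Along this chain, $Df^{-T}$ followed by orthogonal projection gives isomorphisms $X(x_t)^\perp\to X(x_{t+1})^\perp$. Project $E^s_{p'}$ into $X(x_0)^\perp$, and $E^u_{q'}$ into $X(x_m)^\perp$. All these projections move the unit vectors concerned by $O(K^{-5})$. The two subspaces have dimensions adding up to at least $n$, so after transport they share a nonzero vector. This makes the chain tangent, contrary to (2).

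The path therefore stays at distance $c\rho^2$ from third critical points. Between $y_0$ and $y_T$ its height lies within $CT\eta$ of $[h_-,h_+]$, which keeps it at distance $cK^{-3}$ from $p$ and $q$. Hence $|X|\ge cK^{-15}$ there, and $V=X/|X|^2$. It follows that $h(y_T)=h_++O(T\eta)$, and Lemma 2.1 gives the bound on $|y_T-q|$.

The same argument applies to a true connection. So the flow of $V$ carries it from level $h_-$ to level $h_+$ in exactly $T$ steps. ∎

Let $\pi_t$ be the orthogonal projection onto $X(y_t)^\perp$. A track determines linear maps
$$L_0=\pi_0Du(s),\qquad L_t=\pi_tDF(y_{t-1})|_{X(y_{t-1})^\perp}\ \ (1\le t\le T),\qquad L_{T+1}=DG(y_T)|_{X(y_T)^\perp}.$$

**Lemma 4.2.** *The product $L_{T+1}\cdots L_0:T_sS^k\to\mathbb R^k$ is invertible. It remains so if each factor is changed by at most η.*

*Proof.* Otherwise, pull back a covector annihilating its image through the successive factors, and normalize. The maps $L_1,\dots,L_{T+1}$ have right inverses of norm at most $C$, so we obtain unit vectors $\xi_t\perp X(y_t)$.

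Up to errors $K^{O(1)}\eta$, the vector $\xi_0$ is normal to $W^u(p)$, the vector $\xi_T$ is normal to $W^s(q)$, and consecutive vectors are related by the adjoint equation. For the last point, note that a time change does not affect the transport of covectors annihilating $X$.

Extend these vectors along the path of Lemma 4.1, using exact normal vectors on its two infinite ends. The normalized adjoint flow has Lipschitz constant $C$ over unit time. So sampling gives step errors at most $TK^{O(1)}\eta$. Cutting at distance about ρ from $p$ and $q$ gives a tangent $(1/K)$-chain, contrary to (2). ∎

The *sign* of a track is the sign of the determinant of this product. It is locally constant on the space of tracks, and is unaffected by the changes allowed in Lemma 4.2. For a connection it is the usual intersection sign, up to a convention depending only on the index. When $k=0$, all signs in this section mean the orientation of the point $s\in S^0$.

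### 4.2 A compressed unstable sphere

Take a grid of mesh $\mu=\eta K^{-a'}$, with $a'$ large. Fix a deterministic routine $\widehat F$ that returns a grid point within $C\mu$ of $F(y)$. We define piecewise linear maps $Y_t:S^k\to\mathbb R^n$, without ever storing them.

Triangulate $S^k$ by $K^{O(1)}$ simplices whose images under $u$ have diameter at most μ. Round the values of $u$ at the vertices to obtain $Y_0$.

Given $Y_t$, subdivide barycentrically a fixed number of times, enough to reduce diameters by a factor of 4. Set $Y_{t+1}=\widehat F\circ Y_t$ at the vertices, and interpolate. Adjacent simplices agree on their common faces because $\widehat F$ is deterministic. By induction, all image simplices have diameter at most $C\mu$, and
$$|Y_0-u|\le C\mu,\qquad|Y_{t+1}-F\circ Y_t|\le C\mu.\tag{3}$$

The *record* of a simplex consists of its image vertices $v_0,\dots,v_k$, its orientation, and an $n\times k$ grid matrix $E$, called its frame. Initially $E$ is a rounded, positively oriented, orthonormal tangent frame of $u$.

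For a child simplex with first vertex $v_0'$, project $DF(v_0)E$ to $X(v_0')^\perp$, apply Gram–Schmidt, and round. If $|X(v_0')|$ is too small or the projected frame is nearly singular, set the new frame to zero. This does not happen along a track.

The records of the children depend only on the record of the parent, and there are $K^{O(1)}$ possible records. We store only the multiplicity of each record. One step multiplies this vector by a fixed integer matrix, and the multiplicities have $O(T+\log K)$ bits. So all $T$ steps take polynomial time.

On the final triangulation, let $\Gamma:S^k\to\mathbb R^k$ interpolate the rounded values $G(v_i)$. Choose a rational $z$ with $|z|\le\mu$ that lies in the image of no $(k-1)$-face. It suffices to avoid $K^{O(1)}$ hyperplanes, which can be done by trying points on a moment curve.

Let Ω be the closed ball of radius $K^{-2}/2$ about $q$. A final record *hits* if $v_0\in\Omega$ and the image of its simplex under Γ contains $z$. By (3) and Lemma 4.1, hits occur only well inside Ω. The *degree* of a hitting record is the sign of the Jacobian of Γ on the simplex. Its *label* is the sign of $\det(DG(v_0)E)$, computed with $DG$ rounded.

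**Lemma 4.3.** *For $\sigma=\pm1$, the number $N_\sigma$ of connections of sign σ is*
$$N_\sigma=\sigma\sum\text{multiplicity}\times\text{degree},$$
*where the sum is over the hitting records with label σ.*

*Proof.* Let $\Gamma(s)=z$ in a hitting simplex. By (3), the points $y_t=Y_t(s)$ form a track. The frames of the ancestors of the simplex are nearly orthonormal. They satisfy
$$\pi_tE_t=L_t'\,\pi_{t-1}E_{t-1}\,U_t,$$
where $U_t$ is triangular with positive diagonal, and $\|L_t'-L_t\|\le K^{O(1)}\mu\le\eta$. The initial and final roundings are absorbed into $L_0$ and $L_{T+1}$ in the same way. By Lemma 4.2, the label is the sign of the track.

Now switch off the errors gradually. For $0\le\lambda\le1$ put
$$Y_0^\lambda=u+\lambda(Y_0-u),\qquad Y_{t+1}^\lambda=F\circ Y_t^\lambda+\lambda(Y_{t+1}-F\circ Y_t),$$
$$\Theta_\lambda=G\circ Y_T^\lambda+\lambda(\Gamma-z-G\circ Y_T).$$
Then $\Theta_0=G\circ F^T\circ u$ and $\Theta_1=\Gamma-z$.

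Let $Z$ be the set of pairs $(s,\lambda)$ with $\Theta_\lambda(s)=0$ and $Y_T^\lambda(s)\in\Omega$. Each point of $Z$ gives a track. By Lemma 4.1, $Z$ is compact and is open in the zero set of Θ. By Lemma 4.2, it splits according to sign into disjoint compact sets $Z_+$ and $Z_-$.

By homotopy invariance, the degree of $\Theta_\lambda$ on the slices of a small neighborhood of $Z_\sigma$ is independent of λ. At $\lambda=0$ the zeros there are the connections of sign σ, each of local degree σ. At $\lambda=1$ the degree is the sum in the statement. ∎

### 4.3 The algorithm and its termination

*Step 1.* Starting from a large constant, double $K$ until tests (1) and (2) both succeed.

*Step 2.* Output the critical points and the relation of Corollary 3.5.

*Step 3.* For each connected pair of consecutive indices, output $N_+$ and $N_-$ from Lemma 4.3.

If Step 1 ends, then $h$ is Morse–Smale by Lemma 3.4. If $h$ is Morse–Smale, then Step 1 ends with $K\le C\kappa$. Every step takes time $K^{O(1)}$. This proves Theorem 1. ∎

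## 5 Polynomials with prescribed holonomy

We now call the last coordinate $z$. If $\partial_zh>0$ on a horizontal slab, the gradient orbits define a map from its bottom to its top, called the *holonomy*.

Call a function *effective* if it satisfies the Gevrey bounds $|\partial^\alpha g|\le C^{|\alpha|+1}(\alpha!)^3$ on the bounded sets we use, and can be evaluated to $m$ bits in time $m^{O(1)}$. Cutoffs built from $e^{-1/t}$ are effective, and products and compositions preserve this property. All cutoffs below are of this kind.

### 5.1 Blocks and words

Let $\omega(z)=\cos^2z/\cosh(\tan z)$ for $|z|<\pi/2$, and $\omega=0$ elsewhere. Put $I=\int\omega$. On this interval, the flow of $\omega\,\partial_z$ is
$$\Phi_t(z)=\arctan\operatorname{arsinh}(\sinh\tan z+t).$$

**Lemma 5.1.** *Let $U$ be effective and compactly supported on $\mathbb R^{n-1}$, and put $h(x,z)=\Phi_{U(x)/I}(z)$. Then $h-z$ is effective and compactly supported in the slab $|z|\le\pi/2$, and $\partial_zh>0$. The holonomy is exactly the time-one map of $\nabla U$.*

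*Proof.* A one-dimensional flow satisfies $\partial_z\Phi_t>0$ and $\partial_t\Phi_t=\omega(z)\partial_z\Phi_t$. So the gradient orbits satisfy $dx/dz=\omega(z)\nabla U(x)/I$, which gives the holonomy.

At small distance $r$ from $\pm\pi/2$, the function $\Phi_t(z)-z$ is holomorphic on a disc of radius $cr^2$, for bounded complex $t$. It is $O(e^{-c/r})$ there. Cauchy's estimates give the Gevrey bounds. For evaluation to $m$ bits, use the formula when $r\ge c'/m$, and return $z$ otherwise. The trapezoid rule computes $I$ in polynomial time. ∎

A *word* of length ℓ is a composition of ℓ time-one maps of fields $\lambda_i\nabla U_i$. Here $\lambda_i\in[-1,1]$ is dyadic, and the $U_i$ come from a fixed finite list of effective functions. The points we follow will stay in a fixed bounded set, and we cut off the potentials far outside it. Stacking ℓ blocks realizes a word as a holonomy. The inverse of a word is a word.

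Every fixed rational affine map with positive determinant is a word. Indeed, linear and quadratic potentials give translations and positive definite matrices. If $D$ is positive and diagonal, then $ADA^{-1}=(AA^T)(A^{-T}DA^{-1})$ is a product of two positive definite matrices. These conjugates generate the elementary matrices.

### 5.2 Shears that read digits

We work in the $(x,y)$-plane. The *shear by $g$* is the map $(x,y)\mapsto(x,y+g(x))$.

Put $\epsilon_0=10^{-3}$. Take a potential in $x$ that vanishes for $x\le-\epsilon_0$ and equals $x^2(\log2)/2$ for $x\ge\epsilon_0$. Its time-one map is $A(x,y)=(\alpha(x),y)$, where α is increasing and $\alpha(x)-x=\max(x,0)$ for $|x|\ge\epsilon_0$. If $L(x,y)=(x,y+x)$, then $A^{-1}LAL^{-1}$ is the shear by $\alpha(x)-x$.

By composing translates of this shear and of its inverse, we obtain as a fixed word the shear by a smooth function τ with
$$\tau(x)=\max(2-4|x|,-2)$$
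outside the $\epsilon_0$-neighborhoods of $-1,0,1$. Inside them, the two sides differ by less than $1/20$. In particular, $\tau^{-1}[-1,1]=\{1/4\le|x|\le3/4\}$.

For $b=2^{-M}$, the scaling $\Delta_b(x,y)=(x,by)$ and the Hénon-type map
$$J_b(x,y)=(\tau(x)+by,\,-bx)$$
are therefore words of length $O(M)$.

**Lemma 5.2.** *Fix an effective function β. For $b\le C^{-j}$, the shears by $\pm4^{-j}(\tau^j)'\cdot(\beta\circ\tau^j)$ are approximated within $C^jb$ in $C^1$, on a fixed bounded set, by words of length $O(jM)$.*

*Proof.* Let $Z=\nabla(y\beta(x))=(y\beta'(x),\beta(x))$. Since $\det DJ_b^j=b^{2j}$, the pullback of $b^{2j}Z$ by $J_b^j$ is
$$W=\operatorname{adj}(DJ_b^j)\,Z\circ J_b^j.$$
This is smooth in $(x,y,b)$, also at $b=0$. Its $C^3$ norm is at most $C^j$, because $J_b$ maps a fixed large square into itself. At $b=0$ we have $J_0^j=(\tau^j(x),0)$, so that
$$W=\big(0,\ (\tau^j)'(x)\,\beta(\tau^jx)\big).$$

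The time-$t$ map of $W$ is a word: apply $J_b^j$, follow $Z$ for time $tb^{2j}$, and apply $J_b^{-j}$. For $t=\pm4^{-j}b$ it equals $\mathrm{id}+tW+O(C^jb^2)$ in $C^1$. Precede it by $\Delta_b$ and follow it by $\Delta_b^{-1}$. The result is
$$(x,y)\pm4^{-j}(bW_1,W_2)(x,by)+O(C^jb),$$
which is the required approximation. Intermediate points stay bounded, since the inverse steps retrace the forward orbit of a bounded endpoint. ∎

### 5.3 Adding five critical points

Let $n=3$. Put $s(z)=-C_0\exp(-1/(1-z^2))$ for $|z|<1$, and $s=0$ elsewhere. For large $C_0$, the equation $s'=-1$ has exactly two solutions, both simple. Let $\vartheta(r)=\exp(1-1/(1-r))$ for $r<1$, and $\vartheta=0$ otherwise. The *lower plug* is the function
$$z+s(z)\,\vartheta(x^2+y^2).$$
Its critical points lie on the axis. They are a saddle $p$ of index 1 and, above it, a minimum $m$.

The distance to the axis does not decrease along orbits. So $W^u(p)$ leaves through the top of the plug, in a round circle. The open disc inside this circle is the trace of $W^u(m)$. To see this, note that backward orbits off the circle either tend to $m$ or leave through the bottom, and both conditions are open.

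The *upper plug* is obtained by changing the signs of $z$ and of the function. It has a saddle $q$ of index 2 and a maximum $m'$. Their stable manifolds meet its bottom in a circle and an open disc.

Stack the lower plug, a word of length ℓ, and the upper plug. Fixed affine words at both ends place the lower disc $D$ and the upper disc $D'$ at any prescribed rational centers, with any prescribed radii up to an error of $1/100$. Connections from $p$ to $q$ correspond to intersections of the image of $\partial D$ with $\partial D'$.

This function $H_0$ equals $z$ outside a ball of radius $r=O(\ell)$. Let χ be a radial cutoff equal to 1 on $B_1$ and supported in $B_2$. With $Y=(x,y,z)$, put
$$H=H_0+(1-\chi(Y/r))\,|Y|^2/(2r'),$$
where $r'$ is a large constant multiple of $r$. Then $\partial_zH\ge1/2$ for $r\le|Y|\le2r$. The only new critical point is a minimum at $(0,0,-r')$. For $|Y|\ge R:=3r'$ we have $\langle\nabla H,Y\rangle\ge2|Y|$.

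Connections that start at a minimum or end at a maximum are always transversal. So $H$ is Morse–Smale exactly when the image of $\partial D$ is transversal to $\partial D'$.

This description survives a $C^2$ perturbation of size $\varepsilon\le c/\ell$. Since the plugs are fixed, the circles move by $O(\varepsilon)$ in $C^1$. The holonomy of each block also moves by $O(\varepsilon)$, and that of the whole word by at most $C^\ell\varepsilon$.

**Lemma 5.3.** *For $\varepsilon\le c/\ell$ one can compute a rational polynomial $P$ of degree $O(\ell\log^3(1/\varepsilon))$ such that*
$$\|P-H\|_{C^6(B_{2R})}\le\varepsilon,\qquad\langle\nabla P,Y\rangle\ge|Y|\quad\text{for }|Y|\ge R.$$
*The time is polynomial in the size of the word and in $\log(1/\varepsilon)$.*

*Proof.* Cut off $H$ outside $B_{4R}$, and extend it periodically with period $O(R)$. The blocks have uniform Gevrey bounds, so the Fourier coefficient at frequency ξ is at most $R^{O(1)}e^{-c|\xi|^{1/3}}$.

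Keep the frequencies with $|\xi|\le C\log^3(1/\varepsilon)$. Compute their coefficients by a discrete Fourier transform of polynomial size; the same decay bounds the aliasing error. Replace the exponentials by Taylor polynomials of degree $d_0=O(R\log^3(1/\varepsilon))$, and round. This gives a polynomial $P_0$ within $\varepsilon/2$ of $H$ in $C^6(B_{4R})$.

Chebyshev's inequality on lines through the origin gives $|\nabla P_0(Y)|\le C(|Y|/2R)^{d_0}$ for $|Y|\ge4R$. Put
$$P=P_0+(|Y|/3R)^{2d_1},$$
where $d_1$ is a large constant multiple of $d_0$. The new term is smaller than $\varepsilon/2$ in $C^6(B_{2R})$. Its radial derivative is nonnegative, and outside $B_{4R}$ it exceeds $1+|\nabla P_0|$. ∎

After replacing $Y$ by $RY$ and dividing by $R^{O(1)}$, the polynomial is normalized and admissible. This changes the size of perturbations only by a factor polynomial in ℓ.

## 6 Lower bounds

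### 6.1 Exponentially many connections

*Proof of Theorem 2.* Fix a small $b$, and use the word $J_b^N$, which has length $O(N)$. Center both discs at the origin, with radii about $2$ for $D$ and about $1/2$ for $D'$. The following argument allows each of the $N$ factors, and each circle, to be changed independently by a small fixed amount in $C^1$.

An orbit that leaves the strips $1/5\le|x|\le4/5$ has $|x|>1$ ever after. So an orbit ending on $\partial D'$ lies in the strips at all earlier times. There $|\tau'|=4$, and the cone $|dy|\le|dx|$ is preserved.

Within the strips, the tangents of $\partial D$ lie in this cone. The final curve lies in $|y|\le4b$, where $\partial D'$ is nearly vertical. So all intersections are transversal.

The image of a graph over $[-4/5,4/5]$ of slope at most 1 contains two such graphs. After $N$ steps there are at least $2^N$ disjoint ones, and each crosses $\partial D'$.

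Thus every function within $c/N$ of $H$ in $C^2$ is Morse–Smale and has at least $2^N$ saddle connections. Apply Lemma 5.3 with $\varepsilon=c/(2N)$. ∎

### 6.2 Saddle connections in dimension three

*Proof of Theorem 3(a).* Let the formula have $N-1$ variables. By adding variables with forced values, we may assume that $N$ is large.

Choose a cutoff β supported in $[-1,1]$ and equal to 1 on $[-3/4,3/4]$, with $\beta'\ne0$ wherever $0<\beta<1$. Put
$$s_j=4^{-j}(\tau^j)'\cdot(\beta\circ\tau^j),\qquad\text{so that }|s_j|\le1.$$
The set $(\tau^N)^{-1}[-1,1]$ consists of $2^N$ intervals, each mapped affinely onto $[-1,1]$. They are indexed bijectively by the signs $\sigma_j$ of $(\tau^j)'$, for $1\le j\le N$. On such an interval, $s_j=\sigma_j$ for $j<N$. Outside these intervals, $s_N=0$.

Read $\sigma_j=1$ as "variable $j$ is true". Call an interval *good* if $\sigma_N=1$ and its other signs satisfy the formula. There are ν good intervals.

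Let ψ be an increasing diffeomorphism of $\mathbb R$ with $\psi(y)\le y$, equal to the identity outside $(-5,-3/2)$, and with $\psi(-1.9)\le-3$. A fixed power of the gradient flow of a decreasing step function has these properties. So $(x,y)\mapsto(x,\psi(y))$ is a fixed word.

For a clause, let $k(x)$ be the sum of the three functions $\pm s_j$ given by its literals. The *clause map* is
$$(x,y)\mapsto\big(x,\ \psi(y+k(x))-k(x)\big).$$
It never increases $y$, and never takes $y$ below $\min(y,-8)$. On an interval where the clause is true, $k\ge-1$, so the map fixes all points with $y\ge-1/2$. On an interval where it is false, $k=-3$, so the map sends $y\le1.1$ into $y\le0$.

Let $\Psi(x,y)=(x,\Psi_x(y))$ be the shear by $s_N$ followed by all the clause maps. For $y\le0.1$ we conclude:
$$\Psi_x(y)>0.1\iff x\text{ lies in a good interval and }y+\beta(\tau^Nx)>0.1.\tag{4}$$
In that case, $\Psi_x(y)=y+\beta(\tau^Nx)$.

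Give $D$ and $D'$ radius about 10, with centers $(0,-10)$ and $(0,10.5)$. For $|x|\le1$, the upper arc of $\partial D$ has height in $[-0.07,0.01]$, and the lower arc of $\partial D'$ has height in $[0.49,0.57]$.

By (4), $\Psi(\partial D)$ meets $\partial D'$ only over good intervals, at points where $\beta(\tau^Nx)\in[0.48,0.64]$. There the slope $4^N\beta'$ dominates the slopes of both arcs. So each good interval contributes exactly two crossings, both transversal. The $2\nu$ crossings persist, and no others appear, under $C^1$ changes of size $C^{-N}$.

The map Ψ has polynomially many factors, each of $C^2$ norm at most $C^N$. By Lemma 5.2 with $M$ polynomially large, a word of polynomial length ℓ approximates Ψ well within this tolerance. Apply Lemma 5.3 with $\varepsilon=C^{-(\ell+N)}$, for a large $C$. The resulting polynomial, and every function within ε of it in $C^2$, is Morse–Smale with $2\nu$ saddle connections. This also gives the bound on log κ. ∎

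### 6.3 Transversality and the boundary operator in dimension four

*Proof of Theorem 3(b).* Add a coordinate $w$, and replace the lower plug by
$$z+s(z)\,\vartheta(x^2+y^2)\,\chi(w)-\Lambda w^2\,\chi(w/2)\,\chi\big((x,y,z)/\Lambda'\big),$$
with constants $1\ll\Lambda\ll\Lambda'$. On the support of the second term, the $w$-derivative vanishes only at $w=0$. Off that support, the $z$-derivative is positive.

So the critical points are again $m$ and $p$, now of indices 1 and 2. Their unstable manifolds are the old ones, in the invariant hyperplane $w=0$. The connection from $m$ to $p$ is transversal, because $W^u(m)$ is open in this hyperplane and $W^s(p)$ is tangent to the $w$-direction along the connection. Reflection gives an upper plug in which $q$ and $m'$ have indices 2 and 3.

Let the word for Ψ act trivially on $w$. Assemble $H$ as before, with slabs thick enough for the new plugs. Lemma 5.3 holds with the same proof. Since $H$ is even in $w$, we can take $P$ even in $w$.

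On $w=0$, part (a) applies. If $\nu>0$, the points $p$ and $q$ are connected. Both have index 2, so $P$ is not Morse–Smale. If $\nu=0$, then (4) shows that no orbit joins critical points of different plugs. The remaining connections lie within a plug or start at the outer minimum, and they are transversal. ∎

*Proof of Theorem 3(c).* Write $u=\tau^Nx$, and follow Ψ by the shear
$$w\mapsto w+4^{-N}(\tau^N)'(x)\,u\beta(u).$$
Lemma 5.2 approximates this shear as well. By (4), in the region $y\ge0.4$ the image of the half-plane $\{w=0,\ y\le0.1\}$ lies over the good intervals. It lies on the surfaces $w=u\beta(u)$, at points where $\beta(u)\ge0.3$. So it meets $w=0$ only at $u=0$, where $\partial w/\partial x=4^N$.

Hence the image of $\partial D$ misses $\partial D'$. It crosses the interior of $D'$ once for each good interval, always in the same direction. The image of the interior of $D$ is transversal to both $D'$ and $\partial D'$. So the model is Morse–Smale, with ν connections from $p$ to $m'$, all of the same sign.

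It remains to check that this survives a perturbation of size ε, including near the edges of the discs. In the core of the lower plug, near $w=0$, the $w$-direction contracts at rate $2\Lambda$. This dominates the other entries of the Hessian, and the mixed entries vanish.

Consequently, along the perturbed unstable manifolds, $|w|$ obeys an inequality $\dot a\le-\Lambda a+C\varepsilon$. So does the angle between the $w$-axis and the normal of $W^u(m)$. Both start at $O(\varepsilon)$, and hence remain $O(\varepsilon)$. The passage from the core to the top of the slab takes bounded time.

Thus the whole perturbed disc lies in a small neighborhood of $D$. It is within $O(\varepsilon)$ of the plane $w=0$, together with its tangent planes. Its boundary circle and its compact interior parts persist as single sheets, $O(\varepsilon)$-close in $C^1$. The same holds for $D'$.

The intersections above have margins at least $C^{-N}$, and the holonomy amplifies errors by at most $C^\ell$. So transversality and the count persist when $\log(1/\varepsilon)$ is polynomially large. Lemma 5.3 completes the proof. ∎

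## 7 Conclusion

In every fixed dimension, the Morse–Smale condition and the one-skeleton of the complex can be certified in time polynomial in the condition number. From dimension three on, the edges may be too many to list, and polynomial dependence on log κ would imply P = NP. Since paths in an acyclic graph are easy to count, Theorem 3 also limits discrete methods: unless P = NP, no discrete gradient constructed in polynomial time can always reproduce the saddle connections of a polynomial on $\mathbb R^3$.

Two questions remain. One is the cost of identifying the individual cells of higher dimension. The other is whether saddle connections of rational polynomials are decidable without any transversality assumption, even in the plane.
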